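# Vortex quantum droplets in three dimensions under transverse confinement of any thickness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider vortex quantum droplets (QDs) in the three-dimensional (3D) Gross–Pitaevskii equation with the Lee–Huang–Yang (LHY) term and a harmonic trap along one axis. No reduction to two dimensions (2D) is made. For every confinement length $a_\perp$, we prove that spectrally stable vortex QDs exist with topological charge $S=1$ and with every sufficiently large $S$. For large $S$, the threshold norm is asymptotically $(64\pi/225)\,\nu^3S^4/\tau^2$, where $\nu$ is the column density of the confined liquid and $\tau/2$ is the line tension of its edge. For thick traps this threshold grows at least as $a_\perp^{4/3}$, faster than the Gaussian 2D reduction predicts. Sufficiently large vortex QDs are also nonlinearly stable, for all times, against perturbations with a discrete rotational symmetry.

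## I. Introduction

In a Bose–Bose mixture, the LHY repulsion [1] can balance a weak mean-field attraction and bind the gas into QDs [2]. Such droplets have been produced in potassium condensates confined along one direction [3]. A central question is whether a QD can carry a vortex without splitting (see the review [4]).

For thin confinement, the 2D equation has a logarithmic nonlinearity. In that model, Li et al. [5] found stable vortex QDs up to $S=5$ and estimated from an energy balance that the threshold norm scales as $S^4$. Higher charges were studied in Ref. [6]. For thicker confinement, Lin et al. [7] retained the quartic LHY term and averaged over a Gaussian transverse profile. They found stable vortex QDs numerically up to $S=4$ and fitted the threshold by $N_{\rm th}\propto S^2$. They also pointed out that stability in the full 3D configuration is a difficult problem.

In 3D free space, stable charges $S=1,2$ were found numerically [8]. Stationary singly charged vortices under axial confinement were computed in Ref. [9], and pancake-shaped vortex QDs of polar molecules in Ref. [10]. High charges can also be stabilized by an in-plane potential [11]. For the 2D cubic–quintic equation, Pego and Warchall [12] described broad vortices as rings bounded by two kinks and gave numerical evidence of stability for any charge. Davydova and Yakimenko [13] attributed this stability to surface tension. To our knowledge, all these stability results rely on numerical computation or formal estimates.

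Here we prove stability directly for the 3D equation from which Ref. [7] starts, and we determine the threshold for large $S$. The picture of a liquid ring is due to Refs. [5,12,13]. We also use energy comparisons familiar from phase transitions [14], a factorization known for Ginzburg–Landau vortices [15], and the Krein signature [16]. In a thick trap the transverse profile is not known explicitly, and a key step is to prove that it is unique and nondegenerate for every $a_\perp$. Section II introduces the model, Section III states and proves the results, and Section IV summarizes them.

## II. The model

The common wave function of the two components obeys
$$
i\partial_t\Phi=-\tfrac12\nabla^2\Phi+\tfrac12V\Phi-g|\Phi|^2\Phi+|\Phi|^3\Phi,\qquad V=z^2/a_\perp^4, \tag{1}
$$
with arbitrary fixed $g,a_\perp>0$. The norm and energy,
$$
N=\int|\Phi|^2,\qquad E=\tfrac12\int\left(|\nabla\Phi|^2+V|\Phi|^2-g|\Phi|^4+\tfrac45|\Phi|^5\right),
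$$
are defined on $\Sigma=\{\Phi\in H^1(\mathbb R^3):z\Phi\in L^2\}$.

A *vortex QD* is a minimizer of $E$ at fixed $N$ among the functions $\phi(r,z)e^{iS\theta}$. The set of minimizers is denoted by $\mathcal M_{S,N}$. Up to a constant phase, $\phi>0$ for $r>0$. With $\mu$ the chemical potential, $L_-\phi=0$, where
$$
L_-=-\partial_r^2-\frac{\partial_r}{r}-\partial_z^2+\frac{S^2}{r^2}+V-2\mu-2g\phi^2+2\phi^3,\qquad L_+=L_--4g\phi^2+6\phi^3 .
$$

Perturbed solutions are taken as
$$
\Phi=\left[\phi+we^{im\theta-i\lambda t}+v^*e^{-im\theta+i\lambda^*t}\right]e^{iS\theta-i\mu t}.
$$
Put $f=w+v$, $h=v-w=\phi\chi$ and $y=(f,h)$. Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to the measure $r\,dr\,dz$. The Bogoliubov–de Gennes (BdG) equations say that $y$ lies in the kernel of $Q_m^\lambda=Q_m+2\lambda J$, where the Hermitian forms $Q_m$ and $J$ are given by
$$
\begin{aligned}
Q_m(y)&=\langle(L_++m^2/r^2)f,f\rangle+B_m(h)-4Sm\,{\rm Re}\langle f/r,h/r\rangle,\\
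B_m(h)&=\langle(L_-+m^2/r^2)h,h\rangle=\|\phi\nabla\chi\|^2+m^2\|h/r\|^2,\\
J(y)&=2\,{\rm Re}\langle f,h\rangle .
\end{aligned}\tag{2}
$$
Their domain is defined by $we^{i(S+m)\theta},\,ve^{i(S-m)\theta}\in\Sigma$. Smooth functions supported away from the axis are dense in it, and it suffices to estimate the forms on real $y$.

The essential BdG spectrum is real, because $\phi$ decays. The QD is therefore *spectrally stable* if all eigenvalues $\lambda$ are real. By symmetry we may take $m\ge0$.

Two constants describe the confined liquid. Let $\|u\|_z$ be the norm of $L^2(dz)$, and let $\|u\|_X^2=\int(|u'|^2+V|u|^2)dz$. Define
$$
W(u)=\|u\|_X^2-2\mu_*\|u\|_z^2+\int\left(\tfrac45|u|^5-g|u|^4\right)dz, \tag{3}
$$
where $\mu_*$ is the largest number for which $W\ge0$. Lemma 1 shows that $W$ has exactly one positive zero $U(z)$, which is the uniform liquid slab. We set
$$
\nu=\|U\|_z^2,\qquad \tau=\inf_K\int_{\mathbb R}\left(\|K_x\|_z^2+W(K)\right)dx . \tag{4}
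$$
The infimum is over paths $K(x,\cdot)\ge0$ that go from $0$ at $x=-\infty$ to $U$ at $x=+\infty$.

## III. Results and discussion

**Theorem.** *Fix $g,a_\perp>0$ and let*
$$
N_c(S)=\frac{64\pi}{225}\,\frac{\nu^3}{\tau^2}\,S^4 .
$$

*(a) For each $\varepsilon\in(0,\frac12)$ there is $S_0$ such that the following holds for all $S\ge S_0$. Vortex QDs exist for every $N\ge\varepsilon N_c$. All of them are spectrally stable if $N\ge(1+\varepsilon)N_c$. All of them have an exponentially growing mode with $m=2$ if $\varepsilon N_c\le N\le(1-\varepsilon)N_c$.*

*(b) For $S=1$ and all sufficiently large $N$, vortex QDs exist and are spectrally stable.*

*(c) There are $S_1$ and $C_1$ with the following property. If $S=1$ or $S\ge S_1$, and $N\ge C_1S^4$, then $\mathcal M_{S,N}$ is orbitally stable in $\Sigma$, for all times, within each class*
$$
\Phi(r,\theta+2\pi/k,z)=e^{2\pi iS/k}\,\Phi(r,\theta,z),\qquad k\ge2 .
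$$

*(d) For $a_\perp\ge1$, one has $N_c\ge c(g)\,a_\perp^{4/3}S^4$ with $c(g)>0$.*

Put $\ell=\nu S^2/\tau$ and define $R$ by $N=\pi\nu R^2$. A failure of (a), (b) or (c) would produce a sequence of counterexamples in one of three regimes:

- **I.** $S\to\infty$ and $R^2/\ell^2\to(1-q)^3(1+q)/q^2$ for some $q\in(0,1)$.
- **II.** $S\to\infty$ and $R/\ell\to\infty$. Here we set $q=0$.
- **III.** $S=1$ and $R\to\infty$.

The function of $q$ in regime I decreases from $\infty$ to $0$, and $N=N_c$ corresponds to $q=3/5$. All limits below are taken along such a sequence, passing to subsequences when needed. The constants $c,C>0$ are uniform along it.

### A. Stationary solutions

**Lemma 1 (slab).** *The nonnegative zeros of $W$ are $0$ and a single positive function $U$. The Hessian of $W$ is positive definite at both, and*
$$
W(u)\ge c\min\left(\|u\|_X^2,\|u-U\|_X^2\right)\qquad\text{for }u\ge0. \tag{5}
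$$

*Proof.* A Gaussian of small amplitude shows that $2\mu_*<a_\perp^{-2}$, the lowest eigenvalue of $-\partial_z^2+V$. Hence the Hessian at $0$ is positive definite. Also $W\ge\frac12\|u\|_X^2-C$, and $X$ embeds compactly in $L^p$ for $p\ge2$. A minimizing sequence for $W(u)/\|u\|_z^2$ therefore yields a zero $U\ge0$ with $U\ne0$.

Any such zero minimizes $W$. It is thus positive, even and decreasing in $|z|$ (by rearrangement), and it solves
$$
-U''+(V-2\mu_*)U-2gU^3+2U^4=0. \tag{6}
$$
Multiply Eq. (6) by $U$, integrate, and subtract $W(U)=0$. This gives $\int U^4(\frac65U-g)\,dz=0$, so
$$
U_0:=U(0)>5g/6. \tag{7}
$$
Multiplying Eq. (6) by $U'$ instead gives
$$
\int_0^\infty V'\,(U/U_0)^2dz=2\mu_*+gU_0^2-\tfrac45U_0^3. \tag{8}
$$

*Uniqueness.* If $U_1$ and $U_2$ are distinct positive zeros, their maximum and minimum are zeros too. Uniqueness for the ODE (6) then forces them to be ordered, say $U_1<U_2$. Their Wronskian satisfies
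$$
(U_2'U_1-U_1'U_2)'=2U_1U_2(U_2^2-U_1^2)\left(\frac{U_1^2+U_1U_2+U_2^2}{U_1+U_2}-g\right).
$$
The last factor decreases for $z>0$, and the Wronskian vanishes at $0$ and $\infty$. Hence the Wronskian is nonnegative and $U_2/U_1$ is nondecreasing. The left side of Eq. (8) is then at least as large for $U_2$ as for $U_1$. But the right side is strictly decreasing in $U_0$ in the range (7), a contradiction.

*Nondegeneracy.* The Hessian at $U$ is given by $\mathcal L=-\partial_z^2+V-2\mu_*-6gU^2+8U^3\ge0$. Suppose that it has a zero mode $\xi$, which may be taken positive and even. Since $(\xi'U-U'\xi)'=2\xi U^3(3U-2g)$, the same argument shows that $\xi/U$ is nondecreasing for $z>0$. Integrating $\mathcal LU'=-V'U$ against $\xi$ gives
$$
-\xi(0)U''(0)=\int_0^\infty V'U\xi\,dz\ge\frac{\xi(0)}{U_0}\int_0^\infty V'U^2dz .
$$
By Eqs. (6) and (8), this says $gU_0^3\ge\frac65U_0^4$, which contradicts Eq. (7).

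Finally, Eq. (5) follows from these properties by compactness. ∎

**Lemma 2 (edge).** *One has $\tau>0$. A path joining points within $X$-distance $\epsilon$ of $0$ and of $U$ costs at least $\tau-C\epsilon^2$. After translations, every minimizing sequence for Eq. (4) has a subsequence converging to a minimizer $K$, with strong $L^2$ convergence of the $x$-derivatives. Moreover $\int\|K_x\|_z^2dx=\tau/2$, and*
$$
L_K=-\partial_x^2-\partial_z^2+V-2\mu_*-6gK^2+8K^3
$$
*is bounded below by a positive constant on the orthogonal complement of $K_x$.*

*Proof.* Equation (5) gives $\tau>0$. Extending a path by linear interpolation to $0$ and $U$ gives the second claim.

Translate a minimizing sequence so that $\|K(0)\|_z^2=\nu/4$. A subsequence converges locally uniformly in $L^2(dz)$ to a path of finite positive cost, and each end of this path tends to $0$ or $U$. If either end were wrong, the sequence would have to make a further complete transition far away, and its cost would exceed $\tau$. The limit is therefore a minimizer. Convergence of the costs gives the strong convergence, and dilation in $x$ gives the value $\tau/2$.

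The maximum and minimum of $K$ and a translate of $K$ are again minimizers. By the strong maximum principle the translates are ordered, and $K_x>0$. Thus $K_x$ is the simple ground state of $L_K$, with eigenvalue zero. By Lemma 1, the essential spectrum of $L_K$ is positive. ∎

We now turn to the droplets. Write
$$
e(r)=\|\phi_r\|_z^2+W(\phi),\qquad \mathcal E=\frac{E-\mu_*N}{\pi}=\int_0^\infty\left(e+\frac{S^2}{r^2}\|\phi\|_z^2\right)r\,dr,\qquad M=\frac N{2\pi}.
$$

**Lemma 3 (shape).** *Vortex QDs exist, minimizing sequences are precompact in $\Sigma$, $\mathcal E\le CR$, and $\mu\to\mu_*$. There are radii $R_1<R_2$, with $R_2$ of order $R$, such that the following hold.*

1. *In all regimes, $\phi(R_2-x,z)$ converges to a minimizer of Eq. (4). In I and II the same holds for $\phi(R_1+x,z)$, with $R_1\sim(1-q)\ell$ and $R_1/R_2\to q$. In III, $R_1$ denotes a large constant.*
2. *The integral of $e\,r\,dr$ over $r>(R_1+R_2)/2$ is $\sim\tau R_2$. The integral over the remaining radii is $\sim\tau R_1$ in I and II, and is bounded in III.*
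3. *As $L\to\infty$, the profile $\phi(r,\cdot)$ is eventually uniformly close in $L^2(dz)$ to $U$ on $[R_1+L,R_2-L]$. It is close to $0$ for $r\ge R_2+L$ and, in I and II, for $r\le R_1-L$.*

*Proof.* **Existence.** An in-plane dilation preserves the in-plane kinetic energy, and it multiplies $\int W r\,dr$ and $M$ by the same factor. Hence any trial function $\psi$ with $M(\psi)\ge M/2$ gives
$$
\inf\mathcal E\le\mathcal E(\psi)\left[1+2(M-M(\psi))_+/M\right]. \tag{9}
$$
A ring filled with $U$ and bounded by truncated edges gives $\inf\mathcal E\le CR$. In II and III, taking its inner radius equal to $\ell$ gives $\inf\mathcal E\le(\tau+o(1))R$.

Axial symmetry and the trap make minimizing sequences compact in $L^4$ and $L^5$. If the weak limit $\phi$ has $M(\phi)=M'$, then
$$
\inf\mathcal E\ge\mathcal E(\phi)+(a_\perp^{-2}-2\mu_*)(M-M').
$$
On the other hand, Eq. (9) gives $\inf\mathcal E\le\mathcal E(\phi)+C(M-M')/R$. So $M'=M$, and the convergence is strong.

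Dilation also shows that $2(\mu-\mu_*)=M^{-1}\int Wr\,dr=O(1/R)$. By the maximum principle and interior estimates, $\Phi$ and its first two derivatives are bounded by $Ce^{-|z|}$.

**Filled and empty radii.** Fix a small $\epsilon$, which is eventually sent to zero by a diagonal argument. Call $r$ *empty* if $\|\phi(r)\|_X\le\epsilon$ and *filled* if $\|\phi(r)-U\|_X\le\epsilon$. Let $\mathcal D$ be the set of filled radii and let $b=\max\mathcal D$. Off $\mathcal D$, Eq. (5) gives $\|\phi\|_z^2\le C_\epsilon W$. Hence
$$
|\mathcal D|:=\int_{\mathcal D}2r\,dr=(1+O(\epsilon)+o(1))R^2 .
$$
By Lemma 2, $\int_b^\infty e\,r\,dr\ge(\tau-C\epsilon^2)b$. In particular $b\le CR$.

**Regime I.** Let $b'$ be the last empty radius before $b$, and put $a^2=b^2-|\mathcal D|$. The transition on $[b',b]$ costs at least $(\tau-C\epsilon^2)b'$. The unfilled part of this annulus has area $o(R^2)$, so $b'\ge a-o(R)$. Also $\int_{\mathcal D}dr/r\ge\ln(b/a)$. Up to relative errors that vanish with $\epsilon$,
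$$
\mathcal E\ge\tau\left[a+b+\ell\ln(b/a)\right].
$$
On the curve $b^2-a^2=R^2$, the right side has a unique minimum, at $a=\ell(1-a/b)$. A trial ring attains this value asymptotically. All the inequalities are therefore asymptotic equalities, with $b'\sim a\sim(1-q)\ell$ and $a/b\to q$.

Lemma 2 now applies to both transitions. An edge at radius $R_i$ costs at least $(\tau-o(1))R_i$, so $R_1\sim b'$ and $R_2\sim b$. This proves items 1 and 2.

**Regimes II and III.** Since $b^2\ge|\mathcal D|$, the upper bound on $\mathcal E$ forces
$$
b\sim R,\qquad \int_b^\infty e\,r\,dr\sim\tau R,\qquad \int_0^be\,r\,dr=o(R).
$$
This gives the outer edge. Choose $\rho\in[0.6R,0.8R]$ with $\rho W(\phi(\rho))\to0$. This radius is filled, since a further transition would cost an amount of order $R$. Put $I=\int_0^\rho e\,r\,dr$.

On $[0,\rho]$, replace $\phi$ by a hole of radius $\ell$, a truncated edge, and $U$, interpolating to $\phi(\rho)$ on $[\rho-1,\rho]$. By Eq. (5), $M$ decreases by at most $C(\ell^2+R\sqrt I+I+\sqrt R)$. Thus Eq. (9) gives
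$$
I+S^2\int_0^\rho\|\phi\|_z^2\frac{dr}r\le\tau\ell\left[1+\ln(\rho/\ell)\right]+o(\ell)+C(1+\sqrt I).
$$
Let $b'$ be the last empty radius before $\rho$, and let $\beta=\max(b',\epsilon\ell)$. On $[\beta,\rho]$ we have $\nu-\|\phi\|_z^2\le C_\epsilon\sqrt W$. By Cauchy–Schwarz, the second term on the left is at least $\tau\ell\ln(\rho/\beta)-C_\epsilon\sqrt I$. Therefore
$$
(\tau-C\epsilon^2)b'\le I\le\tau\ell\left[1+\ln(\beta/\ell)\right]+o(\ell)+C_\epsilon(1+\sqrt I).
$$
This implies $I\le C\ell$, which is the required bound in III. In II, the inequality $1+\ln x<x$ for $x\ne1$ further gives $b'\sim\ell$ and $I\sim\tau\ell$. Lemma 2 then yields the inner edge.

**Item 3.** By items 1 and 2, $\int e\,dr$ is small on the stated intervals, apart from the region $r\ll\ell$ in I and II. Equation (5) then prevents $\phi$ from moving away from $0$ or $U$.

To treat the remaining region, fix a small $\delta$ and choose $\rho\in[\delta\ell,2\delta\ell]$ with $\rho W(\phi(\rho))\to0$. Let $\mathcal E_0$ be the part of $\mathcal E$ in $r\le\rho$. Removing $\phi$ there lowers $M$ by at most $\rho^2\mathcal E_0/S^2$. Equation (9) gives $\mathcal E_0\le C\delta^2\mathcal E_0+o(1)$. Hence $\|\phi(r)\|_z^2\le\mathcal E_0/S\to0$ for $r\le\rho$. ∎

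**Proof of part (d).** Here the constants depend only on $g$. Put $u_0=5g/6$, $\Lambda=2\mu_*+\frac25u_0^3$ and $W_0(u)=\frac45u^2(u-u_0)^2(u+u_0/2)$. Then
$$
W(u)=\int\left[u'^2+W_0(u)+(V-\Lambda)u^2\right]dz .
$$
A trial function equal to $u_0$ on $|z|\le a_\perp^{4/3}$ gives $\Lambda\le Ca_\perp^{-4/3}$. By Eq. (7), $\Lambda\nu\ge4\int_0^{u_0}\sqrt{W_0}\,du$. Hence $\nu\ge ca_\perp^{4/3}$.

Next, $W(xU)=\frac25x^2(1-x)^2(1+2x)\int U^5dz$ for $0\le x\le1$, and $U_0\le C$ by Eq. (6). The path $K=xU$ thus gives $\tau\le C\nu$. Therefore $\nu^3/\tau^2\ge c\nu\ge ca_\perp^{4/3}$. ∎

In the Gaussian reduction of Ref. [7], the 2D equation does not contain $a_\perp$, and the 3D norm is proportional to $a_\perp$ times the 2D norm. That reduction therefore predicts a threshold linear in $a_\perp$, which is too small by an unbounded factor for thick traps.

### B. Analysis of the spectrum

**Lemma 4 (criteria).** *The eigenvalues with $m=0$ are real. Those with $m\ge1$ are real if $Q_m^{\lambda_0}$ is positive definite for some real $\lambda_0$. For $m=1$, it is enough that $Q_1^{\lambda_0}$ be positive definite on a subspace of codimension one, for some real $\lambda_0\ne0$.*

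*Proof.* We have $L_-\ge0$, and minimality gives $L_+\ge0$ on $\phi^\perp$. For $m=0$ and $\lambda\ne0$, the equations are $L_+f=-2\lambda h$ and $L_-h=-2\lambda f$. They imply $f\perp\phi$, $\langle f,h\rangle\ne0$, and
$$
4\lambda^2|\langle f,h\rangle|^2=\langle L_+f,f\rangle\langle L_-h,h\rangle\ge0 .
$$
So $\lambda$ is real.

For any $m$, an eigenvector $y$ with nonreal $\lambda$ has $Q_m(y)=J(y)=0$. This proves the second claim.

For $m=1$, translations and boosts give the vectors $Z=(\phi_r,S\phi/r)$ and $\tilde Z=(0,r\phi)$. They satisfy
$$
Q_1(Z,\cdot)=0,\quad Q_1(\tilde Z,\cdot)=-2J(Z,\cdot),\quad J(Z)=J(\tilde Z)=0,\quad J(Z,\tilde Z)=-M .
$$
Thus $Q_1^{\lambda_0}(\tilde Z+sZ)=2M-4\lambda_0sM<0$ for a suitable real $s$. An eigenvector $y$ with nonreal $\lambda$ is orthogonal to $Z$ and $\tilde Z$ for both forms. Then $Q_1^{\lambda_0}\le0$ on the plane spanned by $y$ and $\tilde Z+sZ$, which contradicts the hypothesis. ∎

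#### 1. Edge displacements

Let $A=L_++r^{-2}$. Differentiating the stationary equation gives $A\phi_r=2S^2\phi/r^3$. For a cutoff $\psi(r)$, it follows that
$$
\begin{aligned}
\langle A\psi\phi_r,f\rangle&=\langle2S^2\psi\phi/r^3,f\rangle+\langle\phi_r,\,2\psi'f_r+(\psi''+\psi'/r)f\rangle,\\
\langle A\psi\phi_r,\psi\phi_r\rangle&=S^2\int\frac{\psi^2}{r^2}\,\partial_r\|\phi\|_z^2\,dr+\|\psi'\phi_r\|^2 .
\end{aligned}\tag{10}
$$
By Lemmas 1 and 3, $L_+\ge c$ on functions supported away from the edges (in III this includes the condition $r\ge R_1$). For such $\psi$, we obtain
$$
\|\psi\phi_r\|\le C\left(\|\psi'\phi_r\|+S^2\|\psi\phi/r^3\|\right). \tag{11}
$$

Choose fixed functions $\eta_i\in C_c^\infty(\frac12,\infty)$, equal to $1$ near $1$, such that $\zeta_i=\eta_i(r/R_i)\phi_r$ have disjoint supports for $i=1,2$. Lemma 3 and Eq. (10) give
$$
\begin{gathered}
\|\zeta_i/r\|^2\sim\frac{\tau}{2R_i},\qquad
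\langle A\zeta_i,\zeta_i\rangle=\pm\frac{\nu S^2}{R_i^2}+o(R_i^{-1}),\\
|\langle A\zeta_i,f\rangle|\le o(R_i^{-1/2})\,(\|f\|+\|f_r\|),
\end{gathered}\tag{12}
$$
with the upper sign for $i=1$. In III, Eq. (12) is used only for $i=2$, and we take $\zeta_1=\phi_r\mathbf 1_{\{1<r<2\}}$.

Call $f$, or $y=(f,h)$, *pinned* if $\langle f,\zeta_i/r^2\rangle=0$ for both $i$. The pinned vectors form a subspace $\mathcal Y_0$ of codimension two. We write $D_m(y)=\langle(L_++m^2/r^2)f,f\rangle+B_m(h)$, and we call the region $r\le R_1/2$ the *hole*.

**Lemma 5.** *In I and II, for pinned $y$ and $m\ge1$,*
$$
\begin{aligned}
\langle L_+f,f\rangle&\ge c\left(\|f\|^2+\|f_r\|^2+S^2\|f/r\|^2\right),\\
B_m(h)&\ge c\left(R^{-2}\|h\|^2+\|h\|_{\rm hole}^2+S^2\|h/r\|_{\rm hole}^2\right),\\
|Q_m(y)-D_m(y)|&\le C\,(S/R_1+m/S)\,D_m(y).
\end{aligned}\tag{13}
$$
*The term $m/S$ is absent if $y$ is supported in $r\ge R_1/4$. In III, the same bounds hold, without that term, for pinned $y$ supported in $r\ge R_1$.*

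*Proof.* We use the localization identity
$$
Q(y)=\sum_j\left[Q(\xi_jy)-\|\xi_j'y\|^2\right],\qquad \sum_j\xi_j(r)^2=1, \tag{14}
$$
which holds for $Q_m$ and for the forms of $L_\pm$.

Choose the partition to separate the edges from the rest, on a large fixed length $L$. Away from the edges, $L_+\ge c$. Near an edge, $L_+$ converges to $L_K$. The pinning condition makes the localized function orthogonal to $K_x$, up to an error that vanishes as $L\to\infty$. Lemma 2 therefore gives $L_+\ge c$ on pinned functions. Since $\phi$ is bounded, the first estimate follows.

For the second, take a cutoff $\xi$ with $|\xi'|\le C/r$ that equals $1$ in the hole and for $r\ge2R_2$, and is supported where $\phi$ is small. Then
$$
c\left(\|\xi h\|^2+S^2\|\xi h/r\|^2\right)\le\langle L_-\xi h,\xi h\rangle=\|\phi\nabla(\xi\chi)\|^2\le CB_m(h).
$$
For $r\le2R_2$, use $\|h/r\|^2\le B_m(h)$.

Finally, the coupling term in Eq. (2) is at most $C(S/R_1)\|f\|\,m\|h/r\|$ on $r\ge R_1/4$. On the remaining radii it is at most $C(m/S)D_m$, by the first two estimates. ∎

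An edge displacement couples to $h$ through the functional
$$
\mathcal F_\vartheta(h)=2\langle\vartheta\phi_r/r,h\rangle=-\iint\phi^2(\vartheta\chi)_r\,dr\,dz,
$$
where $\vartheta=\vartheta(r)$. Cauchy–Schwarz gives
$$
|\mathcal F_\vartheta(h)|^2\le\left(\|\phi\chi_r\|^2+m^2\|h/r\|^2\right)\int\|\phi\|_z^2\left(\frac{\vartheta^2}r+\frac{r\vartheta'^2}{m^2}\right)dr, \tag{15}
$$
where the first factor may be restricted to the support of $\vartheta$.

#### 2. A bound uniform in the azimuthal index

We claim that
$$
Q_m(y)\ge cR^{-2}\|y\|^2 \tag{16}
$$
for all $m\ge2$ in regime II, and for all $m\ge m_0(q)$ in regime I.

First let $y$ be supported in $r\ge R_1/4$. Write $f=\alpha_1\zeta_1+\alpha_2\zeta_2+f^\perp$ with $f^\perp$ pinned. Apply Eqs. (12) and (13), and use Eq. (15) with $\vartheta=\sum_i\alpha_i\eta_i(r/R_i)/r$. For any fixed small $\delta>0$,
$$
Q_m(y)\ge\sum_i\Gamma_i\alpha_i^2+c\|f^\perp\|^2+\tfrac\delta2B_m(h),
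$$
$$
\Gamma_i=\frac{(m^2-1)\tau}{2R_i}+\frac{\nu S^2}{R_i^2}\left(\pm1-\frac{m^2p_i+p_i'}{1-\delta}\right)+o\!\left(\frac{m^2}{R_i}\right).
$$
Here $p_i=\int(\eta_i/x)^2dx/x$ and $p_i'=\int x\,[(\eta_i/x)']^2dx$. The integrals run over $x>1$ for $i=1$ and over $x<1$ for $i=2$.

In regime I, choose narrow cutoffs, so that $p_1$ and $p_2$ are small. Then $\Gamma_i\ge cm^2/R_i$ for $m\ge m_0$.

In regime II, $S^2/R_2\to0$, so $\Gamma_2\ge cm^2/R_2$ for $m\ge2$. Also $\nu S^2\sim\tau R_1$. Let $\eta_1$ approximate $1/x$ on $x>1$, so that $(p_1,p_1')$ is close to $(\frac14,1)$. Then $R_1\Gamma_1/\tau$ equals
$$
\frac{m^2+1}2-\frac{m^2}4-1=\frac{m^2-2}4\ge\frac{m^2}8,
$$
up to an arbitrarily small multiple of $m^2$.

In both regimes we obtain $Q_m(y)\ge cR^{-2}\|y\|^2+c\|y\|_{\rm hole}^2$.

If instead $y$ is supported in the hole, then $Q_m(y)\ge c\|y\|^2$. Indeed, $\phi$ is small there, and the angular terms $(S^2+m^2)(f^2+h^2)-4Smfh$ are nonnegative. We join the two cases by Eq. (14). The error is $O(R_1^{-2})\|y\|^2_{\rm hole}$, and Eq. (16) follows.

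#### 3. The threshold

In regime I, it remains to treat each fixed $m\ge1$. Put $\lambda=m(1-\omega)S/R_1^2$, with $\omega$ in a compact subset of $\mathbb C$.

By Eq. (13), $Q_m^\lambda$ restricted to $\mathcal Y_0$ differs from $D_m$ by $o(1)$ in the $D_m$ norm. We may therefore eliminate $\mathcal Y_0$. The BdG problem becomes the vanishing of the determinant of a $2\times2$ Schur complement, which is analytic in $\omega$. We compute it in the basis $e_i=(\zeta_i,0)R_1/(S\sqrt\nu)$.

By Eq. (12), the matrix $Q_m^\lambda(e_i,e_j)$ converges to ${\rm diag}(d_1,d_2)$, where
$$
d_1=1+\tfrac12(m^2-1)(1-q),\qquad d_2=-q^2+\tfrac12(m^2-1)q(1-q).
$$
The coupling of $e_i$ to pinned $f$ tends to zero. Its coupling to $h$ is $-m\nu^{-1/2}\mathcal F_{\vartheta_i}$, where
$$
\vartheta_i=\eta_i(r/R_i)\left[R_1/r-(1-\omega)r/R_1\right].
$$
At their respective edges, these functions tend to $u_1=\omega$ and $u_2=(\omega-\omega_0)/q$, with $\omega_0=1-q^2$.

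We need the dual norm of $\mathcal F_\vartheta$ for a smooth real $\vartheta$ that varies on the scale $R_1$ and has edge values $\sigma_1,\sigma_2$. It satisfies
$$
\sup_h\frac{|\mathcal F_\vartheta(h)|^2}{B_m(h)}\to\frac\nu m\left[c_m(\sigma_1^2+\sigma_2^2)-2s_m\sigma_1\sigma_2\right],\quad c_m=\frac{1+q^{2m}}{1-q^{2m}},\quad s_m=\frac{2q^m}{1-q^{2m}}. \tag{17}
$$
Indeed, the right side is the minimum of $\nu\int(\tilde\vartheta^2/r+r\tilde\vartheta'^2/m^2)\,dr$ over the limiting ring, with these boundary values. By Eq. (11), changing $\vartheta$ away from the edges changes the dual norm by $o(1)$. Hence Eq. (15) gives the upper bound. The lower bound follows by testing with $\chi=-r\tilde\vartheta'/m^2$, cut off outside the ring, where $\tilde\vartheta$ is the minimizing combination of $r^{\pm m}$.

Polarization extends Eq. (17) to complex $\omega$. The Schur complement thus converges, locally uniformly, to
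$$
\mathsf S_m(\omega)=\begin{pmatrix}d_1-mc_mu_1^2&ms_mu_1u_2\\ ms_mu_1u_2&d_2-mc_mu_2^2\end{pmatrix}. \tag{18}
$$

**Stability for $q<3/5$.** Take $\omega=\omega_0$, which corresponds to the frame rotating with the outer edge. Then $u_2=0$ and the matrix is diagonal. For $m=1$, it equals ${\rm diag}(q^4,-q^2)$. So $Q_1^\lambda$ is positive definite on a subspace of codimension one, with $\lambda\ne0$.

For $m\ge2$, we have $c_m\le1/\omega_0$, and therefore
$$
d_1-mc_m\omega_0^2\ge d_1-m\omega_0=\tfrac12(1-q)(m-1-q)^2+\tfrac12q^2(1+q)>0,
$$
$$
d_2\ge\tfrac12q(3-5q)>0 .
$$
Hence $Q_m^\lambda$ is positive definite. Together with Eq. (16) and Lemma 4, this proves spectral stability.

**Instability for $q>3/5$.** Take $m=2$. Put $\kappa=-q^2d_2=\frac12q^3(5q-3)>0$ and $p=c_2\omega_0\le1$. Then
$$
P(\omega):=q^2\det\mathsf S_2=(\omega-\omega_0)^2(4\omega^2-2c_2d_1)+\kappa(2c_2\omega^2-d_1).
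$$
At $\omega_0$, we have $P=-\kappa\Delta$, $P'=4\kappa p$ and $P''=-4\Theta$, where
$$
\Delta=d_1-2p\omega_0\ge\tfrac12(1-3q+4q^2)\ge q^3,
$$
$$
\Theta=c_2(d_1-\kappa)-2\omega_0^2\ge\tfrac12p(1-3q+9q^2)>\tfrac32p(5q-3).
$$
In the last line we used $d_1-\kappa=\frac12\omega_0(5-3q+5q^2)$ and $\omega_0\le p$.

It follows that $\Delta\Theta>3\kappa p^2$, which means $4PP''>3P'^2$ at $\omega_0$. But a quartic with only real roots satisfies $4PP''\le3P'^2$ on the real axis, by Cauchy–Schwarz applied to $P'/P$. Thus $P$ has a pair of nonreal roots. By Hurwitz's theorem, the BdG problem has an eigenvalue with ${\rm Im}\,\lambda>0$, of order $S^{-3}$.

#### 4. The dipole mode of very large droplets

In regimes II and III, the margin $q^4$ vanishes, and we use the exact translation mode instead. Define
$$
\|y\|_*^2=\|f\|^2+R^{-2}\|h\|^2+\|h/(1+r)\|^2+\|f_r\|_{r>1}^2+\|\phi\chi_r\|^2_{r>1}.
$$

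**Lemma 6.** *In II and III, $Q_1(y)\ge c\|y\|_*^2$ on $\mathcal Y_0$.*

*Proof.* In II this follows from Lemma 5. In III, $\phi$ converges locally to a solution $\phi_\infty$ with $\mu=\mu_*$. By Lemma 3, $\phi_\infty\to U$ as $r\to\infty$, and $\partial_r\phi_\infty\in L^2$.

We first show that $\partial_r\phi_\infty>0$. The operator $L_+$ has at most one negative direction, and by Eq. (12) $\zeta_2$ is such a direction. Hence $L_+\ge0$ on functions whose support is disjoint from that of $\zeta_2$. In the limit, $L_+\ge0$ on all functions with bounded support in $r$.

Test this inequality with $\xi u$, where $u=\min(\partial_r\phi_\infty,0)$ and $\xi(r)$ is a cutoff. Since $A\partial_r\phi_\infty>0$, we obtain $\|\xi u/r\|\le\|\xi'u\|$. Let $\xi\to1$, using a logarithmic cutoff at the axis. Then $u=0$, and the strong maximum principle gives $\partial_r\phi_\infty>0$.

Now write $f=F\,\partial_r\phi_\infty$ and $h=H\phi_\infty/r$. Integration by parts shows that the limiting form satisfies
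$$
Q_1^\infty(y)\ge\iint\left[(\partial_r\phi_\infty)^2|\nabla F|^2+\frac{\phi_\infty^2}{r^2}|\nabla H|^2+\frac{2\phi_\infty\partial_r\phi_\infty}{r^3}(F-H)^2\right]r\,dr\,dz. \tag{19}
$$
Equality holds for test functions, and the inequality extends by density.

Let $n(y)=\|f\|^2+\|h/(1+r)\|^2$. Suppose that pinned vectors satisfy $n(y)=1$ and $Q_1(y)\le o(1)$. Apply Eq. (14) with $\xi_0=1$ for $r\le L$, $\xi_0=0$ for $r\ge L^2$, and $|\xi_j'|\le C/(r\ln L)$. Lemma 5 gives
$$
Q_1(\xi_0y)+c\,n(\xi_1y)\le C/\ln^2L+o(1).
$$
Hence $y$ converges on bounded intervals of $r$, weakly in the form norm and strongly in $L^2$. Since $Q_1^\infty\ge0$, the quantity $n(\xi_1y)$ is small for large $L$, so the limit is nonzero. Letting $L\to\infty$ in Eq. (19) shows that $F=H$ is constant for this limit. The inner pinning condition forces the constant to vanish, a contradiction.

Thus $Q_1\ge cn$ on $\mathcal Y_0$. With $L$ fixed, the same decomposition bounds $D_1(\xi_1y)$ and the form norm of $\xi_0y$ by $C(Q_1+n)$. These quantities control $\|y\|_*^2$. ∎

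Let $\eta$ be a cutoff on the scale $R$, with $\eta=1$ for $r\le R_2/4$ and $\eta=0$ for $r\ge R_2/2$. The vector
$$
Y=(\eta\phi_r,\,S\phi/r)=Z-((1-\eta)\phi_r,\,0)
$$
displaces the vortex while keeping the outer edge fixed. The subspace $\mathbb CY\oplus\mathcal Y_0$ has codimension one.

By Lemma 3, $\|\phi_r\|\le CS$ on $r\le R_2/2$. Since $Z$ is in the kernel of $Q_1$, Eqs. (10) and (15) give
$$
|Q_1(Y)|\le CS^2/R^2,\qquad |Q_1(Y,y)|\le C(S/R)\|y\|_* . \tag{20}
$$
For the form $J$, we have
$$
J(Y)=S\int\eta\,\partial_r\|\phi\|_z^2\,dr\sim\nu S,\qquad |J(y)|\le CR\|y\|_*^2,\qquad |J(Y,y)|\le o(R)\|y\|_* . \tag{21}
$$

To verify the last estimate, write $J(Y,y)=S\langle\phi/r,f\rangle+\langle\eta\phi_r,h\rangle$. The first term is at most $\sqrt{\mathcal E}\,\|f\|\le C\sqrt R\,\|y\|_*$. In the second, split $\eta$ into three cutoffs:

- The part supported in $r\le2$ contributes at most $C\|y\|_*$.
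- The part supported in $1\le r\le3R_1$ contributes at most $CR_1\|y\|_*$, by Eq. (15).
- The part $\eta_c$ supported in $r\ge2R_1$ contributes at most $\|r\eta_c\phi_r\|\,\|h/r\|_{r>1}\le CS\|y\|_*$, by Eq. (11).

Now choose $\lambda_0=\Omega S/R^2$ with $\Omega$ fixed. For $y\in\mathcal Y_0$, Lemma 6 and Eqs. (20) and (21) give
$$
Q_1^{\lambda_0}(\alpha Y+y)\ge(\nu\Omega-C)\frac{S^2\alpha^2}{R^2}-(C+o(1))\frac{S|\alpha|}R\|y\|_*+(c-o(1))\|y\|_*^2 .
$$
The constants $c$ and $C$ do not depend on $\Omega$, so this is positive definite for large $\Omega$. By Lemma 4, the eigenvalues with $m=1$ are real. Together with Eq. (16), this settles regime II and completes the proof of part (a).

In regime III, it remains to treat $m\ge2$. For $S=1$, Eq. (2) gives
$$
Q_m(y)\ge Q_1(y)+(m-1)^2\|y/r\|^2 .
$$
Write $y=\beta Z+\alpha Y+y_0$ with $y_0\in\mathcal Y_0$. Lemma 6 and Eq. (20) give $Q_1(y)\ge-C\alpha^2/R^2$. Applying the two pinning functionals to $y$ gives
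$$
|\alpha+\beta|\le C\|f/r\|,\qquad |\beta|\le C\sqrt R\,\|f/r\| .
$$
Thus $Q_m(y)\ge(1-C/R)\|y/r\|^2>0$. This proves part (b). ∎

### C. Dynamical stability

**Proof of part (c).** We follow the compactness argument of Cazenave and Lions [17]. Equation (1) is energy-subcritical, with a nonnegative quadratic potential. It is therefore locally well posed in $\Sigma$ and conserves $N$ and $E$ [18]. These two quantities bound the $\Sigma$ norm, so solutions are global. The flow preserves the $k$-fold symmetry.

In regimes II and III we have proved that $Q_m>0$ for all $m\ge2$. Hence this holds on all of $\mathcal M_{S,N}$ under the hypotheses of (c). Fix such $S$ and $N$.

Write a $k$-fold symmetric function as $\Phi=\Phi_0+\Phi'$, where $\Phi_0$ is its component proportional to $e^{iS\theta}$. Then $\Phi'$ contains only the indices $m=\pm k,\pm2k,\dots$, so the Hessian of $\mathcal G=E-\mu N$ is positive on it. This Hessian is a compact perturbation of a coercive form, since $2\mu<a_\perp^{-2}$. It is therefore coercive on these indices, uniformly on the compact set $\mathcal M_{S,N}$.

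Suppose that $\Phi$ has norm $N$ and lies within a small distance $\delta$ of a minimizer. By symmetry, $\mathcal G'(\Phi_0)\Phi'=0$. Hence $\mathcal G(\Phi)\ge\mathcal G(\Phi_0)+c\|\Phi'\|_\Sigma^2$. Let $\tilde\Phi_0$ be the multiple of $\Phi_0$ with norm $N$. This normalization changes $\mathcal G$ by at most $C\delta\|\Phi'\|_\Sigma^2$, so
$$
E(\Phi)\ge E(\tilde\Phi_0)+\tfrac c2\|\Phi'\|_\Sigma^2 . \tag{22}
$$

If stability failed, there would be symmetric states at a fixed small distance from $\mathcal M_{S,N}$ whose norms and energies tend to those of $\mathcal M_{S,N}$. After normalizing them, Eq. (22) shows that $\Phi'\to0$ and that $\tilde\Phi_0$ is a minimizing sequence. By Lemma 3, these states approach $\mathcal M_{S,N}$, a contradiction. ∎

The case $k=2$ includes the splitting mode that is responsible for the threshold.

**Unequal components.** Equation (1) is the symmetric reduction of the two-component system [2,8]
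$$
i\partial_t\Phi_{1,2}=\left[-\tfrac12\nabla^2+\tfrac12V\pm G\left(|\Phi_1|^2-|\Phi_2|^2\right)-gn+n^{3/2}\right]\Phi_{1,2},
$$
where $n=\frac12(|\Phi_1|^2+|\Phi_2|^2)$ and $G>0$. Part (a) also holds for the states $\Phi_1=\Phi_2$ of this system, with $S_0$ depending on $G$.

Indeed, antisymmetric perturbations obey Eq. (2) with $L_+$ replaced by $L_-+8G\phi^2$. The limits of $L_-$ on the slab and at an edge are nonnegative, because they have the positive solutions $U$ and $K$. Adding $8G\phi^2$ makes them positive definite. Lemma 5 therefore holds without pinning. The proof of Eq. (16), with $\alpha_i=0$, then gives $Q_m>0$ for all $m\ge1$. For $m=0$ both operators are nonnegative, and the argument of Lemma 4 applies.

## IV. Conclusion

We have proved that the 3D LHY equation with transverse confinement of any thickness supports spectrally stable vortex QDs of charge one and of every sufficiently large charge, without an in-plane trap. For large $S$, stability is lost in the mode $m=2$ when the ratio of the inner and outer radii exceeds $3/5$. This fixes the threshold $N_{\rm th}\sim(64\pi/225)\nu^3S^4/\tau^2$. The quadratic law fitted in Ref. [7] for $S\le4$ therefore does not extend to large charges in the underlying 3D model.

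The values $S_0$, $S_1$ and $C_1$ come from compactness arguments and are not explicit. The intermediate charges $2\le S<S_0$ and the norms below $\varepsilon N_c$ are not covered. Nonlinear stability is proved only within the symmetry classes of part (c). Without symmetry, spectrally stable vortices can still decay slowly by emitting radiation [19], and their lifetime in the present model remains to be determined.
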